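\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sg}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

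\begin{document}
\title{Existence and instability of steady states in a superconducting wire carrying a strong current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-dependent Ginzburg-Landau equations, with the induced magnetic field, in a two-dimensional wire carrying a current $I$. In our units the depairing current is of order $1$, and the normal state attracts all solutions once $I$ is a large multiple of $\kappa^2$. We prove that in the whole intermediate range $C\le I\le\kappa^2/C$ every steady state is linearly unstable, and that a generic solution does not converge to any steady state. We also show that steady states other than the normal one exist in this range, for all but finitely many values of $I$. Their existence was left open by Almog, Helffer, and Pan.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

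A superconducting wire $\Omega\subset\R^2$ through which a current is driven is described by the system
\begin{subequations}\label{eq:GL}
\begin{alignat}{2}
&\pa_t\psi-\nabla_{\kappa A}^2\psi+i\kappa\phi\psi=\kappa^2(1-|\psi|^2)\psi &\quad&\text{in }\Omega,\\
&c^{-1}(\pa_tA+\nabla\phi)+\curl^2A=\kappa^{-1}\Im(\bar\psi\nabla_{\kappa A}\psi)&&\text{in }\Omega,\\
&\psi=0&&\text{on }\pa\Omega_c,\\
&\nabla_{\kappa A}\psi\cdot\nu=0&&\text{on }\pa\Omega_i,\\
&\pa_\nu\phi=-cIJ&&\text{on }\pa\Omega,\\
&|\pa\Omega|^{-1}\textstyle\int_{\pa\Omega}\curl A=Ih_{ex}.&&
\end{alignat}
\end{subequations}
Here $\psi$ is the order parameter, $A$ and $\phi$ are the electromagnetic potentials, $\nabla_{\kappa A}=\nabla-i\kappa A$, and $\kappa$ is the Ginzburg-Landau parameter. The constant $c>0$ is $\kappa^2$ divided by the normal conductivity. The wire touches a normal metal along the contacts $\pa\Omega_c$ and an insulator along $\pa\Omega_i$. The current profile $J$ and the mean field $h_{ex}$ are fixed, and $I>0$ is their common intensity. The case $I=\kappa$ is the problem of Almog, Helffer, and Pan \cite{AHP17}. Unless we say otherwise, constants depend on $\Omega,J,h_{ex},c$, but not on $\kappa$ or $I$.

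We work in the setting of \cite{AH14,AHP17}:
\begin{itemize}
\item[(R)] $\Omega$ is bounded and simply connected. Its boundary consists of four $C^3$ arcs, which belong alternately to $\pa\Omega_c$ and $\pa\Omega_i$. They are straight near their endpoints and meet at interior angles $\pi/2$.
\item[(J)] $J\in C^2(\overline{\pa\Omega_c})$ has no zeros and has mean zero. We set $J=0$ on $\pa\Omega_i$.
\end{itemize}
We use the Coulomb gauge, $\Div A=0$ in $\Omega$ and $A\cdot\nu=0$ on $\pa\Omega$. The normal state is $(0,IA_n,cI\phi_n)$, where
\[
\curl^2A_n+\nabla\phi_n=0,\quad \pa_\nu\phi_n=-J,\quad |\pa\Omega|^{-1}\!\int_{\pa\Omega}\curl A_n=h_{ex},\quad\int_\Omega\phi_n=0 .
\]
The field $B_n=\curl A_n$ takes constant values $h_1<h_2$ on the two components of $\pa\Omega_i$. As in \cite{AHP17}, we suppose that it changes sign:
\begin{equation}\label{eq:sign}
h_1<0<h_2 .
\end{equation}

Without a current the energy is a Lyapunov function, and every solution converges to a steady state \cite{FT01}. With a current there are two scales. The supercurrent of a steady state is bounded in $L^2$ independently of $\kappa$ and $I$, so depairing occurs at $I\sim1$. At the other end, Almog and Helffer \cite{AH14} proved, for large $\kappa$, that the normal state attracts all solutions when $I$ is a large multiple of $\kappa^2$. Between these scales lies the resistive state of the physics literature, which is expected to be time dependent \cite{IK84}.

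Rigorous results on this range are few. For $I=\kappa$, it is shown in \cite{AHP17} that $\psi$ is exponentially small where $|B_n|>1$, and that steady states satisfy $\|\psi\|_2=O(\kappa^{-1/6})$. Whether a steady state with $\psi\ne0$ exists is stated there as an open problem, and whether solutions converge is left undecided. In \cite{AH14} the linear stability of the normal state is reduced to a half-plane operator, provided the current is perpendicular to the contacts at the zeros of $B_n$. That operator was shown to have spectrum for small and for large $c$ in \cite{AHP12,AHP13}. For models that neglect the induced field, steady states close to the purely superconducting one were constructed in \cite{ABGS15,ABGS19}, and they are linearly stable for weak currents \cite{ABGS15}. For such models, steady and periodic states bifurcating from the normal state were found in \cite{RSZ10,PRS13}. All these constructions are perturbative. Here we treat all steady states of the full system, in the whole range $1\ll I\ll\kappa^2$.

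To state the results we eliminate $\phi$. Put
\[
\ep=\frac1\kappa,\qquad s=\frac I\kappa,\qquad \ell=\ep(1+s),\qquad a=A-IA_n,
\]
\[
\Pi_A=-i\ep\nabla-A,\qquad \Pi=\Pi_{IA_n},\qquad j=\Re(\bar\psi\,\Pi_A\psi).
\]
Let $\V=\{u\in H^1(\Omega,\C):u|_{\pa\Omega_c}=0\}$. Let $L^2_d$ be the space of divergence-free $L^2$ fields tangent to $\pa\Omega$, let $\PP$ be the orthogonal projection onto it, and let $H_d=H^1\cap L^2_d$. Write $j=\PP j+\nabla\N j$ with $\int_\Omega\N j=0$. Let $\Sg$ be the self-adjoint operator in $L^2_d$ given by the form $\|\curl a\|_2^2$ on $H_d$. Then $\phi=cI\phi_n+c\N j$ up to a function of time, which a gauge transformation removes. With time measured in units of $\kappa^{-2}$, \eqref{eq:GL} becomes
\begin{equation}\label{eq:red}
\left\{\begin{aligned}
&\pa_t\psi+\Pi_A^2\psi+ic(s\phi_n+\ep\N j)\psi=(1-|\psi|^2)\psi,\\
&\pa_ta+c\ep^2(\Sg a-\PP j)=0 .
\end{aligned}\right.
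\end{equation}
A \emph{steady state} is a time-independent solution of \eqref{eq:GL}. Equivalently, it is a pair $(\psi,a)\in\V\times H_d$ which is a stationary weak solution of \eqref{eq:red} with $\phi_n$ replaced by $\Phi=\phi_n-\phi_*$, for some $\phi_*\in\R$. For the normal state we take $\phi_*=0$. We write the linearization of that system at the steady state as $\pa_tZ+\G Z=0$. For $0<\delta<1$, let $N_\delta$ be the number of eigenvalues $z$ of the complexification of $\G$ with $\Re z<-1+\delta$, counted with algebraic multiplicity. In the time variable of \eqref{eq:GL}, the corresponding modes grow faster than $e^{(1-\delta)\kappa^2t}$.

Our main result says that no steady state is stable between the two critical scales.

\begin{theorem}\label{thm:unstable}
For every $0<\delta<1$ there is $C_\delta>0$ such that, if
\[
C_\delta\le I\le\kappa^2/C_\delta,
\]
then every steady state, the normal state included, satisfies
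\[
N_\delta\ge\frac{\kappa^2}{C_\delta(1+I/\kappa)^2}.
\]
\end{theorem}

We write $C_0$ for the constant obtained with $\delta=1/2$. By \cite{AH14}, the upper end of the range has the optimal order. For $I=\kappa$, the number of unstable modes and their growth rate are optimal as well (Remark~\ref{rem:sharp}).

The existence of steady states is governed by the operator
\[
P=\Pi^2+ics\phi_n
\]
with form domain $\V$. The next theorem holds for all positive $\kappa$, $c$, and $I$.

\begin{theorem}\label{thm:exist}
If $P$ has an eigenvalue with real part less than $1$, and none with real part equal to $1$, then there is a steady state with $\psi\neq0$.
\end{theorem}

\begin{corollary}\label{cor:exist}
For each $\kappa$, a steady state with $\psi\ne0$ exists for all but finitely many $I\in[C_0,\kappa^2/C_0]$. For $I=\kappa$, one exists for all $\kappa\ge C_0$ outside a locally finite set.
\end{corollary}

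We turn to the time-dependent problem. Let $\Lambda=(-\ep^2\Delta)\oplus c\ep^2\Sg$, where the Laplacian has form domain $\V$, and let $X=D(\Lambda^{3/4})$. This is a real Hilbert space of $H^{3/2}$ pairs $(\psi,a)$, and \eqref{eq:red} defines a global semiflow on it (Lemma~\ref{lem:flow}). We say that a solution \emph{converges} to a steady state $(\psi_*,a_*)$ if
\[
\min_{\theta\in\R}\|e^{i\theta}\psi(t)-\psi_*\|_{H^1}+\|a(t)-a_*\|_{H^1}\to0\quad\text{as }t\to\infty .
\]

\begin{theorem}\label{thm:generic}
Let $C_0\le I\le\kappa^2/C_0$. The initial data whose solutions converge to a steady state form a meagre subset of $X$. This set is null for every nondegenerate Gaussian measure on $X$.
\end{theorem}

The data with $\|\psi_0\|_\infty<1$ form an open subset of $X$, so the theorem applies to them.

Existence also follows in the large domain limit of \cite{AHP17}.

\begin{proposition}\label{prop:large}
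Let $0<\gamma<1$. Consider \eqref{eq:GL} in the dilated domain $R\Omega$, with $\kappa=c=I=1$, current $R^{\gamma-1}J(\cdot/R)$, and mean field $R^\gamma h_{ex}$. For all sufficiently large $R$ outside a locally finite set, there is a steady state with $\psi\ne0$.
\end{proposition}

Physically, Theorems \ref{thm:unstable} and \ref{thm:generic} mean that a constant current in this range produces a response that never settles. In particular, the nearly normal steady states of \cite{AHP17} exist but are not the states one observes. We do not identify the long-time regime: it could be periodic or chaotic, or it could wander among unstable steady states. We expect that, unlike the steady states, it carries a macroscopic amount of superconductivity.

\begin{conjecture}
For $I=\kappa$ and $\kappa$ large, a generic solution satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\|\psi(t)\|_2^2\,dt\ge\frac1C .
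\]
\end{conjecture}

The difficulty in Theorem \ref{thm:unstable} is that $\G$ is far from normal. Approximate eigenfunctions do not yield eigenvalues: the local model of $P$ in the plane has empty spectrum \cite{AHP10}. Moreover, the steady state adds an unknown potential, which we control only in mean. We therefore compute traces of high powers of the resolvent, which are insensitive to such a potential. These traces decay only polynomially in the exponent, because of the two points where the curve $B_n^{-1}(0)$ meets the contacts, and this forces many eigenvalues near the edge of the numerical range. Detecting eigenvalues by Lidskii's theorem is an idea we take from work on nonlinear eigenvalue problems \cite{CHL04,HRW04}. Theorem \ref{thm:exist} is proved by an $S^1$-equivariant continuation in the spirit of global Hopf bifurcation \cite{AY78,IV03}. Theorem \ref{thm:generic} follows from Theorem \ref{thm:unstable} by the classical invariant cone argument and backward uniqueness.

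Section \ref{sec:2} contains the trace asymptotics for $P$. In Section \ref{sec:3} we prove Theorems \ref{thm:unstable} and \ref{thm:exist} and Corollary \ref{cor:exist}. Theorem \ref{thm:generic} is proved in Section \ref{sec:4}, and Proposition \ref{prop:large} in Section \ref{sec:5}.

\section{Resolvent Traces}\label{sec:2}

We use the following facts from \cite[Section 2 and Appendices A, B]{AH14}.
\begin{itemize}
\item $B_n,\phi_n\in C^1(\overline\Omega)$ and $A_n\in L^\infty$.
\item The domains of $\Lambda$ and of the Neumann Laplacian $\Delta_N$ lie in $H^2$, and $\|a\|_{H^1}\le C\|\curl a\|_2$ on $H_d$.
\item $\nabla B_n\ne0$ on $\overline\Omega$, and each level set of $B_n$ is a simple arc joining the two contacts.
\end{itemize}
Since $B_n+i\phi_n$ is holomorphic, $\phi_n$ is strictly monotone along these arcs. Hence $(B_n,\phi_n)$ is a bi-Lipschitz $C^1$ diffeomorphism of $\overline\Omega$ onto a region
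\begin{equation}\label{eq:coord}
\{(y,v):h_1\le y\le h_2,\ v_-(y)\le v\le v_+(y)\},\qquad v_-<v_+ .
\end{equation}
We often use the diamagnetic inequality $\ep|\nabla|u||\le|\Pi_Au|$. The Schatten norms are denoted by $\|\cdot\|_{\Sch_p}$; see \cite{Si05} for the H\"older, Weyl, and Lidskii theorems.

\begin{lemma}\label{lem:mag}
There is $\ell_0\in(0,1)$ such that, for $\ell\le\ell_0$ and $u\in\V$,
\[
\int_\Omega s|B_n||u|^2\le C(\|\Pi u\|_2^2+\|u\|_2^2).
\]
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Suppose first that $u\in H^1_0$, and let $w=sB_n(1+s^2B_n^2)^{-1/2}$. We have $\ep|\nabla w|\le C\ell$ and $[\Pi_1,\Pi_2]=isB_n$, so
\[
\int wsB_n|u|^2=\big|\langle\Pi_2u,\Pi_1(wu)\rangle-\langle\Pi_1u,\Pi_2(wu)\rangle\big|\le\|\Pi u\|_2^2+C\ell\|u\|_2\|\Pi u\|_2 .
\]
The claim follows in this case, since $wsB_n\ge s|B_n|-1$.

For general $u$, let $d=\dist(\cdot,\pa\Omega_i)$, $d_0=K\ep s^{-1/2}$, and $\theta=\min(1,d/d_0)$, with $K\ge1$. Set
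\[
Y=\int s|B_n||\theta u|^2,\qquad Y'=s\int_{d<d_0}|u|^2 .
\]
The first case, applied to $\theta u$, gives $Y\le C(\|\Pi u\|_2^2+\|u\|_2^2+K^{-2}Y')$. If $K\ell$ is small, then $|B_n|\ge1/C$ on $\{d<2d_0\}$ by \eqref{eq:sign}. Integrating along the normals to $\pa\Omega_i$, we get
\[
Y'\le Csd_0^2\|\nabla|u|\|_2^2+Cs\int_{d_0<d<2d_0}|u|^2\le CK^2\|\Pi u\|_2^2+CY .
\]
The constants $C$ do not depend on $K$. Choosing $K$ large and then $\ell_0$ small, we obtain the required bound for $Y+Y'$.
\end{proof}

For $\mu\in\R$ we put
\[
V=cs\phi_n-\mu,\qquad W=1+s|B_n|+|V|,\qquad \RR=(\Pi^2+1+iV)^{-1}.
\]
Note that $\|\RR\|\le1$. All estimates in this section are uniform in $\mu$. By \eqref{eq:coord},
\begin{equation}\label{eq:diam}
\operatorname{diam}\{W<M\}\le CM/(1+s)\qquad\text{for }M\ge1 .
\end{equation}

\begin{lemma}\label{lem:schatten}
Let $\ell\le\ell_0$. There is a fixed $G\in L^2(\R^2)$ such that the kernels of $\RR$ and $\RR^*$ are bounded in modulus by $\ep^{-2}G((x-x')/\ep)$. Consequently,
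\begin{equation}\label{eq:HS}
\|g\RR\|_{\Sch_2}+\|\RR g\|_{\Sch_2}\le C\ep^{-1}\|g\|_2\qquad\text{for }g\in L^\infty(\Omega).
\end{equation}
Moreover, for $M\ge1$,
\begin{equation}\label{eq:S8}
\|1_{\{W\ge M\}}\RR\|_{\Sch_8}\le CM^{-1/8}\ell^{-1/4}.
\end{equation}
In particular, $\|\RR\|_{\Sch_8}^8\le C\ell^{-2}$.
\end{lemma}

\begin{proof}
Let $u=\RR f$. We test the equation with $\chi u(|u|^2+\tau)^{-1/2}$, where $0\le\chi\in C^1(\overline\Omega)$, take the real part, and let $\tau\to0$. This gives Kato's inequality up to the boundary,
\[
\int\ep^2\nabla|u|\cdot\nabla\chi+|u|\chi\le\int|f|\chi .
\]
Hence $|u|\le(1-\ep^2\Delta_N)^{-1}|f|$. The Neumann heat kernel of a bounded Lipschitz domain in the plane is at most $C(1+t^{-1})e^{-|x-x'|^2/Ct}$ \cite[Section 3.2]{Da89}. We may therefore take
\[
G(y)=C\int_0^\infty e^{-t}(1+t^{-1})e^{-|y|^2/Ct}\,dt .
\]
The same argument applies to $\RR^*$.

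Testing with $u$ gives $\|\Pi u\|_2^2+\|u\|_2^2\le\|f\|_2^2$. Next we use the multiplier $w=V(1+V^2)^{-1/2}$, as in \cite{AH15}. Testing with $wu$ and taking the imaginary part, we find
\[
\int wV|u|^2\le\|f\|_2\|u\|_2+C\ell\|u\|_2\|\Pi u\|_2 .
\]
Together with Lemma \ref{lem:mag}, this shows that $\|W^{1/2}\RR\|\le C$. For $T=1_{\{M\le W<2M\}}\RR$ we now have, by \eqref{eq:diam} and \eqref{eq:HS},
\[
\|T\|_{\Sch_8}^8\le\|T\|^6\|T\|_{\Sch_2}^2\le CM^{-3}\cdot\ep^{-2}M^2(1+s)^{-2}=CM^{-1}\ell^{-2}.
\]
Summation over dyadic shells gives \eqref{eq:S8}.
\end{proof}

Let $H_b$ be the Landau Hamiltonian in $\R^2$ with constant field $b$. For $m\ge2$, the kernel of $(H_b+1+iv)^{-m}$ on the diagonal equals
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_m(b,v)&=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-t-ivt}\frac{b}{4\pi\sinh tb}\,dt\\
&=\frac{|b|}{2\pi}\sum_{k\ge0}\big((2k+1)|b|+1+iv\big)^{-m},
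\end{aligned}
\end{equation}
with the limiting value at $b=0$. The series shows that $|\Gamma_m(b,v)|\le C_m(1+|b|+|v|)^{1-m}$.

\begin{proposition}\label{prop:trace}
Let $m\ge8$. As $\ell\to0$, uniformly in $s>0$ and $\mu\in\R$,
\[
\ell^2\tr\RR^m=(1+s)^2\int_\Omega\Gamma_m(sB_n,V)\,dx+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Reduce to the set $E=\{W<M\}$.}

By \eqref{eq:S8} and H\"older's inequality, $\ell^2|\tr(1_{\Omega\setminus E}\RR^m)|\le CM^{-1/8}$. By \eqref{eq:diam} and the bound on $\Gamma_m$, the set $\Omega\setminus E$ contributes at most $C_mM^{3-m}$ to the right-hand side. We may thus fix $M$ and consider only $E$.

Both $\RR$ and $\RR^*$ map $L^2$ into $H^2$. For each $x\in\Omega$ we can therefore define $k_x,k_x^*\in L^2$ by $(\RR^*f)(x)=\langle f,k_x\rangle$ and $(\RR f)(x)=\langle f,k_x^*\rangle$. Then
\[
\tr(1_E\RR^m)=\int_Er_m(x)\,dx,\qquad r_m(x)=\langle\RR^{m-2}k_x,k_x^*\rangle,
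\]
and $\ep^2|r_m|\le C$ by Lemma \ref{lem:schatten}. Let $E'$ be the set of points of $E$ at distance at least $\ep\ell^{-1/2}$ from $\pa\Omega$. By \eqref{eq:diam},
\[
(1+s)^2|E|\le CM^2,\qquad(1+s)^2|E\setminus E'|\le CM\ell^{1/2}.
\]
So the next step completes the proof.

\medskip
\emph{Step 2: Show that $\ep^2r_m-\Gamma_m(sB_n,V)\to0$ uniformly on $E'$.}

It suffices to consider a sequence of parameters and of points $x\in E'$ along which $\ell\to0$, $sB_n(x)\to b$, and $V(x)\to v$. We pass to the variable $y=(x'-x)/\ep$. On the disc $|y|<\ell^{-1/2}$ we choose the gauge in which the magnetic potential is $y^\perp\int_0^1t\,sB_n(x+\ep ty)\,dt$. The rescaled field and potential have gradients $O(\ell)$. Hence the coefficients of the rescaled operator $\tilde L$ converge in $C^1_{\rm loc}$ to those of $L=H_b+1+iv$.

Let $\tilde\RR$ be the rescaled resolvent, extended by zero to a contraction on $L^2(\R^2)$. For $\chi\in C_c^\infty(\R^2)$ we have
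\[
\tilde\RR L\chi-\chi=\tilde\RR(L-\tilde L)\chi\to0 .
\]
Since $C_c^\infty$ is a core for $L$, it follows that $\tilde\RR\to L^{-1}$ strongly.

The rescaled kernel $\tilde k=\tilde\RR(\cdot,0)$ solves $\tilde L\tilde k=\delta_0$ on the disc and is dominated by $G$. Interior elliptic estimates away from $0$, together with this domination, make the sequence $\tilde k$ precompact in $L^2(\R^2)$. Any limit solves $Lk=\delta_0$, and this equation has only one $L^2$ solution. So $\tilde k\to L^{-1}(\cdot,0)$ in $L^2$. The same holds for the adjoint kernel $\tilde k^*$. We conclude that
\[
\ep^2r_m(x)=\langle\tilde\RR^{m-2}\tilde k,\tilde k^*\rangle\to\Gamma_m(b,v).\qedhere
\]
\end{proof}

By \eqref{eq:Gamma},
\begin{equation}\label{eq:laplace}
\int_\Omega\Gamma_m(sB_n,V)\,dx=\frac{s}{(m-1)!}\int_0^\infty t^{m-1}e^{-t+i\mu t}\,\T(st)\,dt,
\end{equation}
where
\[
\T(\tau)=\int_\Omega\frac{B_n\,e^{-ic\tau\phi_n}}{4\pi\sinh\tau B_n}\,dx .
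\]
The source of the instability is that $\T$ does not decay exponentially.

\begin{lemma}\label{lem:T}
There are constants $\alpha_\pm>0$ such that
\[
\tau^3\T(\tau)=i\big(\alpha_+e^{-ic\tau v_+(0)}-\alpha_-e^{-ic\tau v_-(0)}\big)+q(\tau),
\]
where $q$ is bounded on $(0,\infty)$ and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
Since $|\T(\tau)|\le C/\tau$, only the limit $\tau\to\infty$ needs proof. Let $g(y)=y/\sinh y$ and $\varrho=|\nabla B_n|^{-2}$. In the coordinates \eqref{eq:coord},
\[
4\pi\tau\,\T(\tau)=\int_{h_1}^{h_2}g(\tau y)\int_{v_-(y)}^{v_+(y)}\varrho(y,v)e^{-ic\tau v}\,dv\,dy .
\]
Fix $0<y_0<\min(|h_1|,h_2)$. The region $|y|>y_0$ gives an exponentially small contribution. The region $|y|\le y_0$ contains no corner of $\Omega$, so $B_n$ and $\phi_n$ are $C^2$ there up to the boundary, by Schauder estimates. Thus $\varrho$ is $C^1$ there. So are $v_\pm$, because the tangential derivative of $B_n$ on the contacts has modulus $|J|>0$.

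We integrate by parts in $v$ and apply the Riemann-Lebesgue lemma to $\pa_v\varrho$. Uniformly for $|y|\le y_0$, the inner integral equals
\[
\frac i{c\tau}\Big[\varrho(y,v)e^{-ic\tau v}\Big]_{v=v_-(y)}^{v=v_+(y)}+o(\tau^{-1}).
\]
We then substitute $y=y'/\tau$ and use dominated convergence. This gives the claim, with
\[
\alpha_\pm=\frac{\varrho(0,v_\pm(0))}{4\pi c}\,\hat g\big(cv_\pm'(0)\big),\qquad
\hat g(\xi)=\int_\R g(y)e^{-i\xi y}\,dy=\frac{\pi^2}{2\cosh^2(\pi\xi/2)}>0 .\qedhere
\]
\end{proof}

\section{Steady States}\label{sec:3}

By duality with the $H^2$ estimate for the Neumann problem, $\N$ extends to a bounded map from $L^{4/3}$ to $L^2$. A steady state is thus a weak solution of
\begin{equation}\label{eq:steady}
\Pi_A^2\psi+ic(s\Phi+\ep\N j)\psi=(1-|\psi|^2)\psi,\qquad \Sg a=\PP j .
\end{equation}
Testing with $(1-|\psi|^{-1})_+\psi$ and taking the real part shows that $|\psi|\le1$. Then $j\in L^2$, and $(\psi,a)\in D(\Lambda)$. Put $\rho=\|\psi\|_2$. Testing with $\psi$ gives $\|\Pi_A\psi\|_2\le\rho$, so $\|j\|_2\le\rho$, and therefore
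\begin{equation}\label{eq:apriori}
\|a\|_\infty+\|\N j\|_{H^1}\le C\rho .
\end{equation}
Testing with $g^2\psi$, for $g$ real and bounded in $H^1$, and then removing the boundedness by truncation, we obtain
\begin{equation}\label{eq:cacc}
\|g\,\Pi_A\psi\|_2\le\|g\|_2+2\ep\|\nabla g\|_2\qquad\text{for }g\in H^1(\Omega,\R).
\end{equation}

We need a version of the $L^2$ bound \cite[Proposition 1.2]{AHP17} that is uniform in $I$. As there, the electric potential serves as a multiplier.

\begin{lemma}\label{lem:small}
If $\ell\le\ell_0$ and $I$ is large enough, then every steady state satisfies $|\phi_*|\le C$ and
\[
(1+s)^2\rho^2\le C\big(I^{-1/2}+I^{1/2}\kappa^{-1}\big).
\]
\end{lemma}

\begin{proof}
We may assume $\psi\ne0$. For $0<d\le1$, let $w=\max(-1,\min(1,\Phi/d))$. We test \eqref{eq:steady} with $w\psi$ and take the imaginary part. By \eqref{eq:apriori},
\[
csd\int_{|\Phi|\ge d}|\psi|^2\le\ep\|\nabla w\|_\infty\rho^2+c\ep\|\N j\|_2\,\rho\le C\ep d^{-1}\rho^2 .
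\]
Since $\ep/s=1/I$, the choice $d=KI^{-1/2}$, with $K$ a large constant, gives $\int_{|\Phi|\ge d}|\psi|^2\le\rho^2/4$. By \eqref{eq:apriori} we also have $\|\Pi\psi\|_2\le C\rho$. After increasing $K$, Lemma \ref{lem:mag} gives $\int_{s|B_n|\ge K}|\psi|^2\le\rho^2/4$. As $|\psi|\le1$, it follows from \eqref{eq:coord} that
\[
\rho^2/2\le\big|\{|\Phi|<d,\ s|B_n|<K\}\big|\le CI^{-1/2}(1+s)^{-1}.
\]
This is the second claim. The first holds because $\{|\Phi|<1\}$ is not empty.
\end{proof}

We now compute $\G$. Write the perturbation of $(\psi,a)$ as $(u,\ep\beta)$. The variation of $j$ is
\[
j'=\Re(\bar u\,\Pi_A\psi+\bar\psi\,\Pi_Au)-\ep|\psi|^2\beta ,
\]
and the two components of $\G(u,\beta)$ are
\begin{gather*}
(\Pi_A^2+ics\Phi+ic\ep\N j-1)u+2|\psi|^2u+\psi^2\bar u-2\ep\beta\cdot\Pi_A\psi+ic\ep\psi\,\N j',\\
c\ep^2\Sg\beta-c\ep\PP j' .
\end{gather*}
To complexify, we replace $\bar u$ by an independent function $v$, add the conjugate of the first equation, and let $\beta$ be complex. On triples $Z=(u,v,\beta)$, with the $L^2$ norm $\|Z\|$, we get $\G=\G_0+\mathcal M+\mathcal K$. Here
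\[
\G_0=(\Pi^2+ics\Phi-1)\oplus(\bar\Pi^2-ics\Phi-1)\oplus c\ep^2\Sg,\qquad
\mathcal M=\begin{pmatrix}2|\psi|^2&\psi^2\\ \bar\psi^2&2|\psi|^2\end{pmatrix}\oplus0,
\]
$\bar\Pi$ is the complex conjugate of $\Pi$, and $\mathcal K$ collects the remaining terms. Note that $0\le\mathcal M\le3$. Let
\[
\|Z\|_\sharp^2=\Re\langle(\G_0+2)Z,Z\rangle=\|\Pi u\|_2^2+\|\bar\Pi v\|_2^2+c\ep^2\|\curl\beta\|_2^2+\|Z\|^2+\|\beta\|_2^2 .
\]

\begin{lemma}\label{lem:K}
For $\ep\le1$ we have $\|\mathcal KZ\|\le C(\rho+\ep^{1/2})\|Z\|_\sharp$.
\end{lemma}

\begin{proof}
The term $(\Pi_A^2-\Pi^2)u=-2a\cdot\Pi u+|a|^2u$ has norm at most $C\rho\|Z\|_\sharp$ by \eqref{eq:apriori}. By Ladyzhenskaya's inequality and the diamagnetic inequality,
\[
\ep\|u\,\N j\|_2\le C\ep\|u\|_4\le C\ep^{1/2}\|Z\|_\sharp .
\]
The corresponding terms in $v$ are treated in the same way. Applying \eqref{eq:cacc} with $g=|u|,|v|,|\beta|$, we find $\|j'\|_2+\|\beta\cdot\Pi_A\psi\|_2\le C\|Z\|_\sharp$. So all the remaining terms are $O(\ep\|Z\|_\sharp)$.
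\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Suppose that the theorem fails for some $\delta$. Then there is a sequence of parameters and steady states along which
\begin{equation}\label{eq:contra}
I\to\infty,\qquad I/\kappa^2\to0,\qquad \ell^2N_\delta\to0 .
\end{equation}
It follows that $\ep\to0$ and $\ell\to0$, and Lemma \ref{lem:small} gives $(1+s)\rho\to0$. Limits below are taken along this sequence or a subsequence.

Let $\Phi_\pm=v_\pm(0)-\phi_*$ be the values of $\Phi$ at the two ends of the curve $B_n^{-1}(0)$. The difference $D=\Phi_+-\Phi_->0$ is a fixed constant. We set
\[
\eta=cs\max(\Phi_+,-\Phi_-)\ge csD/2,
\]
\[
\mathcal Q=(\G+2-i\eta)^{-1},\qquad\mathcal Q_0=(\G_0+2-i\eta)^{-1}.
\]
By Lemma \ref{lem:K} and the Lax-Milgram lemma, $\mathcal Q$ eventually exists and satisfies $\|\mathcal Qf\|_\sharp\le2\|f\|$.

\medskip
\emph{Step 1: Show that $\|\mathcal Q\|_{\Sch_8}^8\le C\ell^{-2}$, and that for each $m\ge8$}
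\begin{equation}\label{eq:compare}
\ell^2(\tr\mathcal Q^m-\tr\mathcal Q_0^m)\to0 .
\end{equation}

Write $\mathcal Q_0=\RR_1\oplus\RR_2\oplus\RR_3$. The block $\RR_1$ is the operator $\RR$ of Section \ref{sec:2} with $\mu=cs\phi_*+\eta$. The block $\RR_2$ is the complex conjugate of $\RR$ with $\mu=cs\phi_*-\eta$. By the min-max principle, the $k$th eigenvalue of $\Sg$ is at least $k/C$. Hence
\begin{equation}\label{eq:R3}
\|\RR_3\|\le\tfrac12,\qquad\|\RR_3\|_{\Sch_8}^8\le C\ep^{-2}(1+\eta)^{-7}\le C\ell^{-2}.
\end{equation}
With Lemma \ref{lem:schatten}, this gives $\|\mathcal Q_0\|_{\Sch_8}^8\le C\ell^{-2}$.

We have $\mathcal Q_0-\mathcal Q=\mathcal Q_0\mathcal M\mathcal Q+\mathcal Q_0\mathcal K\mathcal Q$, and $\|\mathcal K\mathcal Q\|\to0$ by Lemma \ref{lem:K}. By \eqref{eq:HS},
\[
\|\mathcal Q_0\mathcal M\|_{\Sch_8}^8\le3^6\|\mathcal Q_0\mathcal M\|_{\Sch_2}^2\le C\ep^{-2}\rho^2=C\ell^{-2}(1+s)^2\rho^2=o(\ell^{-2}).
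\]
Thus $\|\mathcal Q-\mathcal Q_0\|_{\Sch_8}=o(\ell^{-1/4})$. Both claims follow, the second by H\"older's inequality.

\medskip
\emph{Step 2: Show that, along a subsequence, there is $\gamma>0$ such that for all large $m$}
\begin{equation}\label{eq:lower}
\liminf\ \ell^2\,|\tr\RR_1^m+\tr\RR_2^m|\ge\gamma m^{-3}.
\end{equation}

Suppose first that $s\to0$. Since $\phi_*$ is bounded, $\eta\to0$. By Proposition \ref{prop:trace}, the quantity in \eqref{eq:lower} tends to $2|\Omega|\Gamma_m(0,0)=|\Omega|/(2\pi(m-1))$, which suffices.

Otherwise we may assume $s\ge s_1>0$. By Proposition \ref{prop:trace} and \eqref{eq:laplace}, we have $\ell^2(\tr\RR_1^m+\tr\RR_2^m)=\sigma_m+o(1)$, where
\[
\sigma_m=\frac{s(1+s)^2}{(m-1)!}\int_0^\infty t^{m-1}e^{-t+i\eta t}\;2\Re\big(e^{ics\phi_*t}\T(st)\big)\,dt .
\]
Put
\[
(\eta_1,\eta_2,\eta_3,\eta_4)=cs(\Phi_+,-\Phi_-,\Phi_-,-\Phi_+),\qquad\xi_k=\big(1+i(\eta_k-\eta)\big)^{-1}.
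\]
Inserting Lemma \ref{lem:T}, we obtain
\[
\frac{(m-1)(m-2)(m-3)}{(1+1/s)^2}\,\sigma_m=i\big(\alpha_+\xi_1^{m-3}+\alpha_-\xi_2^{m-3}-\alpha_-\xi_3^{m-3}-\alpha_+\xi_4^{m-3}\big)+q_m,
\]
with
\[
|q_m|\le\frac2{(m-4)!}\int_0^\infty t^{m-4}e^{-t}|q(st)|\,dt .
\]
This bound tends to $0$ as $m\to\infty$, uniformly in $s\ge s_1$.

Pass to a subsequence along which all the $\xi_k$ converge. Each limit either equals $1$ or has modulus less than $1$. By the choice of $\eta$, at least one of $\xi_1,\xi_2$ tends to $1$. The limits of $\xi_3$ and $\xi_4$ differ from $1$, because $\eta-\eta_3$ and $\eta-\eta_4$ are at least $cs_1D$. The terms that survive as $m\to\infty$ therefore have the same sign, and \eqref{eq:lower} holds with $\gamma=\frac12\min(\alpha_+,\alpha_-)$.

\medskip
\emph{Step 3: Count the eigenvalues.}

The nonzero eigenvalues of $\mathcal Q$ are the numbers $(z+2-i\eta)^{-1}$, where $z$ is an eigenvalue of $\G$, with the same multiplicities. If such a number has modulus greater than $(1+\delta)^{-1}$, then $\Re z<-1+\delta$. So at most $N_\delta$ of them have this property. By the theorems of Lidskii and Weyl,
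\[
|\tr\mathcal Q^m|\le2^mN_\delta+(1+\delta)^{8-m}\|\mathcal Q\|_{\Sch_8}^8 .
\]
By \eqref{eq:R3}, we also have $\ell^2|\tr\RR_3^m|\le C2^{-m}$. Combining these bounds with \eqref{eq:contra}, \eqref{eq:compare}, and \eqref{eq:lower}, we arrive at
\[
\gamma m^{-3}\le C(1+\delta)^{-m}+C2^{-m}
\]
for all large $m$, with $C$ independent of $m$. This is impossible.
\end{proof}

\begin{remark}\label{rem:sharp}
As $I\to\infty$ and $I/\kappa^2\to0$, Lemma \ref{lem:K} shows that all eigenvalues of $\G$ satisfy $\Re z\ge-1-o(1)$. If $s$ is bounded, it also shows that the unstable eigenvalues lie in a bounded set. Step~1 and Weyl's inequality then bound their number by $C\kappa^2$.
\end{remark}

We next prove existence. The system has no variational structure, so we treat it as a nonlinear eigenvalue problem and follow an eigenvalue as the amplitude grows.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
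In this proof constants may depend on all the parameters. For $\psi\in\V$, the Lax-Milgram lemma gives a unique $a=a[\psi]\in H_d$ such that
\[
\int\curl a\,\curl b+|\psi|^2a\cdot b=\int\Re(\bar\psi\,\Pi\psi)\cdot b\qquad\text{for all }b\in H_d .
\]
This is the second equation of \eqref{eq:steady}. Let $A$ and $j\in L^{4/3}$ be the corresponding potential and current, and define on $\V$ the form
\[
\mathfrak q_\psi(u,v)=\langle\Pi_Au,\Pi_Av\rangle+\int\big(ics\phi_n+ic\ep\N j+|\psi|^2\big)u\bar v .
\]
It depends smoothly on $\psi$, it is unchanged when $\psi$ is multiplied by $e^{i\theta}$, and $\mathfrak q_0$ is the form of $P$. We look for $\psi\ne0$ and $\omega\in\R$ with
\begin{equation}\label{eq:nleig}
\mathfrak q_\psi(\psi,v)=(1+i\omega)\langle\psi,v\rangle\qquad\text{for all }v\in\V .
\end{equation}
This is \eqref{eq:steady} with $cs\phi_*=\omega$.

\medskip
\emph{Step 1: Solve a Galerkin approximation.}

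Let $\V_k\simeq\C^k$ be spanned by the first $k$ eigenfunctions of the Laplacian with form domain $\V$. Let $Q_k(\psi)$ be the matrix of $\mathfrak q_\psi$ on $\V_k$, and let $r_1^2=3|\Omega|$. For a complex matrix $E$ with $\|E\|<1/k$, consider the equation
\begin{equation}\label{eq:gal}
\big(Q_k(ru)+E-z\big)u=0,\qquad u\in\V_k,\quad\|u\|_2=1,\quad z\in\C,\quad0\le r\le r_1 .
\end{equation}
Its solution set is compact. Every solution satisfies
\begin{equation}\label{eq:realpart}
\|\Pi_Au\|_2^2+r^2\|u\|_4^4\le\Re z+1/k,
\end{equation}
where $A$ corresponds to $\psi=ru$. In particular, $\Re z\ge2$ when $r=r_1$.

The left-hand side of \eqref{eq:gal} is equivariant under $u\mapsto e^{i\theta}u$. It therefore defines a section of the complex vector bundle $\mathcal O(1)^{\oplus k}$ over $\C P^{k-1}\times\C\times[0,r_1]$. The map $E\mapsto Eu$ is onto. By Sard's theorem we can choose $E=E_k$ so that this section, and its restrictions to $r=0$ and $r=r_1$, are transverse to the zero section. The zero set is then a compact oriented one-dimensional manifold, whose boundary consists of the zeros in these two slices.

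If both ends of an arc lay in the slice $r=0$, they would have opposite intersection signs, as in \cite[\S5]{Mi65}. But on that slice the section $(Q_k(0)+E_k-z)u$ is holomorphic, so all its transverse zeros are positive. Hence every arc that starts at $r=0$ ends at $r=r_1$.

By C\'ea's lemma and the compactness of $\V\subset L^2$, the operators $(Q_k(0)+E_k+1)^{-1}$, extended by zero on $\V_k^\perp$, converge in norm to $(P+1)^{-1}$. So for large $k$ the matrix $Q_k(0)+E_k$ has an eigenvalue with real part less than $1$. The arc issuing from it contains a solution $(u_k,z_k,r_k)$ of \eqref{eq:gal} with $z_k=1+i\omega_k$ and $\omega_k\in\R$.

\medskip
\emph{Step 2: Pass to the limit.}

Let $a_k$ and $j_k$ correspond to $\psi_k=r_ku_k$. By \eqref{eq:realpart} and the diamagnetic inequality, $|u_k|$ is bounded in $H^1$, and $j_k$ is bounded in $L^{4/3}$. From $\|\curl a_k\|_2^2=\int j_k\cdot a_k$ we see that $a_k$ is bounded in $H^1$. Hence so is $u_k$. Since $\N j_k$ is bounded in $L^2$, the imaginary part of \eqref{eq:gal} shows that $\omega_k$ is bounded.

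Along a subsequence, $r_k\to r$, $\omega_k\to\omega$, and $(u_k,a_k)\to(u,a)$ weakly in $H^1$ and strongly in every $L^p$ with $p<\infty$. Then $j_k$ converges weakly in $L^{4/3}$ to the current of $(ru,a)$, and $\N j_k$ converges weakly in $L^2$. It follows that $\|u\|_2=1$, $a=a[ru]$, and
\[
\mathfrak q_{ru}(u,v)=(1+i\omega)\langle u,v\rangle\qquad\text{for all }v\in\V .
\]
If $r=0$, then $1+i\omega$ is an eigenvalue of $P$, contrary to the hypothesis. So $\psi=ru\ne0$ solves \eqref{eq:nleig}.
\end{proof}

\begin{lemma}\label{lem:discrete}
For $\tau>0$, let either $(\kappa,I)=(\kappa_1,\tau)$ with $\kappa_1>0$ fixed, or $(\kappa,I)=(\tau,\tau^{1+\gamma})$ with $\gamma\ge0$ fixed. The set of $\tau$ for which $P$ has an eigenvalue with real part $1$ is locally finite in $(0,\infty)$.
\end{lemma}

\begin{proof}
On $\Omega\times\Omega$ consider
\[
\mathcal D(\tau)=\kappa^2\big[(P-1)\otimes1+1\otimes(\bar P-1)\big],
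\]
as a map from its form domain, which does not depend on $\tau$, to the dual space. It is a compact perturbation of $1-\Delta$ and is analytic in $\tau$. If $Pu=(1+i\omega)u$ with $\omega$ real, then $u\otimes\bar u\in\ker\mathcal D(\tau)$. By the analytic Fredholm theorem, it suffices to find one $\tau$ for which $\mathcal D(\tau)$ is invertible. Any $\tau$ with $\inf\operatorname{spec}\Pi^2>1$ will do.

In the second case, every small $\tau$ has this property, by the diamagnetic and Poincar\'e inequalities. In the first case, every large $\tau$ has it. Indeed, suppose that $\|u\|_2=1$ and $\|\Pi u\|_2\le1$ along a sequence $s\to\infty$. Then $|u|$ is bounded in $H^1$. For any smooth cutoff $\chi$ compactly supported in a component of $\Omega\setminus B_n^{-1}(0)$, the relation $[\Pi_1,\Pi_2]=isB_n$ gives
\[
s\int|B_n||\chi u|^2\le\|\Pi(\chi u)\|_2^2\le C_\chi .
\]
By Rellich's theorem $\|u\|_2\to0$, a contradiction.
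\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
At the normal state, $\G=(P-1)\oplus(\bar P-1)\oplus c\ep^2\Sg$. By Theorem \ref{thm:unstable}, $P$ has an eigenvalue with real part less than $1/2$ whenever $C_0\le I\le\kappa^2/C_0$. Now apply Lemma \ref{lem:discrete} and Theorem \ref{thm:exist}.
\end{proof}

\section{The Time-Dependent Problem}\label{sec:4}

In this section $\kappa$ and $I$ are fixed, and constants may depend on them. Let $H=L^2(\Omega,\C)\times L^2_d$, and write \eqref{eq:red} as $\pa_tU+\Lambda U=F(U)$, with $U=(\psi,a)$. By interpolation, $X\subset H^{3/2}\subset W^{1,4}\subset L^\infty$. H\"older's inequality shows that $F:X\to H$ is a continuous polynomial and that
\begin{equation}\label{eq:F}
\|F(U)\|_H\le C(\|U\|_{H^1})\,(1+\|U\|_X),\qquad\|F'(U)Z\|_H\le C(\|U\|_X)\,\|Z\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:flow}
The system \eqref{eq:red} defines a global semiflow $\Theta_t$ of $C^1$ maps on $X$. A forward orbit that is bounded in $H^1$ is precompact in $X$. For all $U_0\in X$ and $T>0$, the derivative $\Theta_T'(U_0)$ has dense range.
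\end{lemma}

\begin{proof}
Local existence and smooth dependence on the data are standard \cite[Chapter 3]{He81}. For
\[
\mathcal E=\|\Pi_A\psi\|_2^2+\tfrac12\|1-|\psi|^2\|_2^2+\|\curl a\|_2^2
\]
we compute
\[
\begin{aligned}
\tfrac12\dot{\mathcal E}={}&-\|\Pi_A^2\psi-(1-|\psi|^2)\psi\|_2^2-c\ep^2\big(\|\Sg a-\PP j\|_2^2+\|\nabla\N j\|_2^2\big)\\
&-c\ep s\int\nabla\phi_n\cdot j\ \le\ C(1+\mathcal E).
\end{aligned}
\]
So the $H^1$ norm stays finite in finite time. By \eqref{eq:F}, Duhamel's formula, and the singular Gronwall inequality \cite[Section 7.1]{He81}, an $H^1$ bound on a time interval gives a bound in $X$ there. It also gives a bound in $D(\Lambda^{7/8})$ away from the initial time, and these bounds do not depend on the length of the interval. The first two claims follow.

Let $L(t)=F'(\Theta_tU_0)$, and let $\mathcal U(t,\tau)$ be the evolution operator of $\pa_tZ+\Lambda Z=L(t)Z$. Suppose that $\xi\in X'$ annihilates the range of $\Theta_T'(U_0)=\mathcal U(T,0)$. For $\tau<T$, the functional $\xi(\tau)=\xi\circ\mathcal U(T,\tau)$ solves the adjoint equation $-\dot\xi+\Lambda\xi=L^*\xi$, and $\xi(0)=0$. By \eqref{eq:F}, $w=\Lambda^{-1/2}\xi(\tau)$ satisfies
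\[
\|-\dot w+\Lambda w\|_H\le C\|\Lambda^{1/2}w\|_H .
\]
By parabolic smoothing, $w\in L^\infty(0,T';D(\Lambda^{1/2}))\cap L^2(0,T';D(\Lambda))$ for every $T'<T$. Backward uniqueness \cite[Chapter III, Section 6]{Te97} states that a function in this class which satisfies this inequality and vanishes at $\tau=0$ vanishes identically. Since $\mathcal U(T,\tau)\to1$ strongly on $X$ as $\tau\to T$, we conclude that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix a steady state $U_*=(\psi_*,a_*)$.

\medskip
\emph{Step 1: Remove the phase.}

If $\psi_*\ne0$, let $X_*=\{U\in X:\Im\langle\psi,\psi_*\rangle=0\}$, and put
\[
\pi(U)=\big(e^{-i\arg\langle\psi,\psi_*\rangle}\psi,\ a\big)\in X_*\qquad\text{when }\langle\psi,\psi_*\rangle\ne0 .
\]
The map $\pi$ is a smooth submersion, invariant under changes of phase. If $\psi_*=0$, let $X_*=X$ and let $\pi$ be the identity.

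In both cases $f=\pi\circ\Theta_1$ is a $C^1$ map near $U_*$ in $X_*$, it fixes $U_*$, and $\pi\circ\Theta_{k+1}=f\circ\pi\circ\Theta_k$ where these maps are defined. If $\psi_*=0$, then $f'(U_*)=e^{-\G}$. Otherwise $f'(U_*)$ is the map induced by $e^{-\G}$ on the quotient of $X$ by the vector $(i\psi_*,0)\in\ker\G$. Thus $f'(U_*)$ is compact, and by Theorem \ref{thm:unstable} it has an eigenvalue of modulus greater than $1$.

\medskip
\emph{Step 2: Construct an expanding cone.}

There are numbers $\lambda_2>\lambda_1>1$, an invariant splitting $X_*=X^u\oplus X^c$ with $X^u\ne0$, and an equivalent norm $|y|=\max(|y^u|,|y^c|)$, such that $f'(U_*)$ expands $X^u$ by at least $\lambda_2$ and has norm at most $\lambda_1$ on $X^c$. Choose a ball $\mathcal B$ about $U_*$ on which $f-f'(U_*)$ has Lipschitz constant $\lambda<(\lambda_2-\lambda_1)/2$. Let $\mathcal C=\{|y^u|>|y^c|\}$.

If $U,U'\in\mathcal B$ and $y=U-U'\in\mathcal C$, then $\tilde y=f(U)-f(U')$ satisfies
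\[
|\tilde y^u|\ge(\lambda_2-\lambda)|y^u|,\qquad|\tilde y^c|\le(\lambda_1+\lambda)|y^u| .
\]
So $\tilde y\in\mathcal C$, and $|\tilde y|\ge(\lambda_2-\lambda)|y|$ with $\lambda_2-\lambda>1$. Consequently, two points whose $f$-orbits stay in $\mathcal B$ cannot differ by an element of $\mathcal C$.

\medskip
\emph{Step 3: Show that few solutions stay near $U_*$.}

Let $\mathcal F$ be a closed tubular neighborhood of the circle $\{(e^{i\theta}\psi_*,a_*)\}$ in $X$, so small that $\pi(\mathcal F)\subset\mathcal B$. For $k\ge1$ consider the closed set
\[
\mathcal Z_k=\{U\in X:\Theta_pU\in\mathcal F\text{ for all integers }p\ge k\}.
\]
Let $U_0\in\mathcal Z_k$, and let $X_0$ be any dense subspace of $X$. By Lemma \ref{lem:flow}, there is $e\in X_0$ with $(\pi\circ\Theta_k)'(U_0)e\in\mathcal C$. Since $\mathcal C$ is an open cone, there is a ball $\mathcal B_0$ about $U_0$ such that
\[
\pi\Theta_k(U+te)-\pi\Theta_k(U)\in\mathcal C\qquad\text{whenever }U,\,U+te\in\mathcal B_0\text{ and }t\ne0 .
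\]
By Step 2, the set $\mathcal Z_k\cap\mathcal B_0$ meets each line parallel to $e$ in at most one point. In particular, $\mathcal Z_k$ has empty interior.

Given a nondegenerate Gaussian measure, take $X_0$ to be its Cameron-Martin space. The conditional measures on lines parallel to $e$ have no atoms \cite{Bo98}, so $\mathcal Z_k\cap\mathcal B_0$ is null. Countably many such balls cover $\mathcal Z_k$, and hence $\mathcal Z_k$ is null.

\medskip
\emph{Step 4: Cover all steady states.}

Since $X$ is separable, the interiors of countably many of the sets $\mathcal F$ cover the set of steady states. Suppose that a solution converges to a steady state. By Lemma \ref{lem:flow}, the convergence holds, modulo the phase, in the norm of $X$. The solution therefore remains in one of these sets $\mathcal F$ for all large times. Its initial value belongs to one of the countably many corresponding sets $\mathcal Z_k$.
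\end{proof}

\section{Dilated Domains}\label{sec:5}

\begin{proof}[Proof of Proposition \ref{prop:large}]
The normal potentials in $R\Omega$ are $R^{1+\gamma}A_n(\cdot/R)$ and $R^\gamma\phi_n(\cdot/R)$. After the change of variables $x\mapsto x/R$, the operator $P$ of the problem in $R\Omega$ becomes
\[
\big(-iR^{-1}\nabla-R^{1+\gamma}A_n\big)^2+iR^\gamma\phi_n\qquad\text{in }\Omega .
\]
This is the operator $P$ of $\Omega$ with $c=1$, $\kappa=R$, and $I=R^{1+\gamma}$. For large $R$ we have $C_0\le I\le\kappa^2/C_0$. As in the proof of Corollary \ref{cor:exist}, the operator then has an eigenvalue with real part less than $1/2$. By Lemma \ref{lem:discrete}, for $R$ outside a locally finite set it has none with real part $1$. Theorem \ref{thm:exist}, applied in $R\Omega$, gives the result.
\end{proof}

\end{document}
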